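\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\kthorder}{$k^{\mathrm{th}}$-order}

\begin{document}

\title{A Short Proof of the Complexity Bound for\\ Higher Order City Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{city metric} measures travel time in the $L_1$ plane when a network of axis-parallel roads with $c$ vertices permits faster motion.
Gemsa, Lee, Liu, and Wagner showed that the \kthorder{} Voronoi diagram of $n$ sites in this metric has structural complexity $O(k(n-k)+kc)$.
We give a short, self-contained proof of this bound for all $1\le k\le n-1$.
It rests on the fact that the points having a given site among their $k$ nearest sites form a connected set.
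Euler's formula for these sets counts the Voronoi vertices, and one planar graph per site counts the bends.
The proof uses no wavefronts and no earlier bound on any Voronoi diagram.
\end{abstract}

\section{Introduction}

A traveler in a town with a rectangular street plan walks horizontally and vertically, and saves time by boarding a transit line wherever this helps.
The resulting travel time is the \emph{city metric}.
Given a set $S$ of $n$ sites, the \emph{\kthorder{} city Voronoi diagram} $V_k(S)$ groups the points of the plane by the $k$ sites that can be reached first.
We ask how large this diagram can be when the transit network has $c$ vertices.

For $k=1$ the size is $O(n+c)$~\cite{AAP}, and efficient constructions are known~\cite{BKC,GSW}.
For general $k$, Gemsa, Lee, Liu, and Wagner~\cite{GLLW} gave the upper bound $O(k(n-k)+kc)$, which is the subject of this paper.
They also gave a lower bound of $\Omega(n+kc)$ and two algorithms, which we do not revisit.
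Liu and Lee~\cite{LL} obtained a bound of the same form for geodesic distances in polygons with holes.

In the Euclidean plane, Lee~\cite{Lee} proved the bound $O(k(n-k))$.
It extends to abstract Voronoi diagrams~\cite{BCKLPZ} and to their colored versions, which have at most $4k(n-k)-2n$ vertices~\cite{BOP}.
These extensions assume that the bisector of two sites is unbounded.
A city bisector may be a closed curve, and it may have $\Omega(c)$ bends.

The only earlier proof of the city bound that we know is the one in~\cite{GLLW}.
For the number of Voronoi edges it invokes Lee's bound for general metrics.
For the bends it propagates wavefronts from weighted segments, called needles, into every region of $V_1(S),\dots,V_{k-1}(S)$, and it tracks the \emph{mixed vertices} that arise.
This draws on the theory of needles and their bisectors~\cite{AAP,BC,BKC} and on the bound for $k=1$.

We avoid all of this machinery by looking at one site at a time.
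Let $R_k(p)$ be the set of points that have $p$ among their $k$ nearest sites.
These $n$ sets are connected and cover the plane $k$ times.
Counting their holes with the Euler characteristic gives the term $k(n-k)$.
Each network vertex lies in about $k$ of the sets, and this gives the term $kc$.

Several ingredients have precedents.
In the Euclidean plane, Edelsbrunner and Iglesias-Ham~\cite{EI} showed that $R_k(p)$ is star-shaped, and Claverol et al.~\cite{CHHM} studied the $k$-fold cover formed by these sets.
Counts for the round sphere appear in~\cite{CHH}.
The two types of Voronoi vertices, and the use of a recurrence over the orders, go back to Lee~\cite{Lee}.
Linearity of the Euler characteristic is classical; see~\cite{Viro}.
Lemmas~\ref{lem-direct} and~\ref{lem-pred} are a reduced form of the shortest path maps of~\cite{AAP,BKC}.
Our \emph{switches} play the role of the mixed vertices of~\cite{CEG,GLLW}, and the idea of charging a network point about $k$ times is from~\cite{GLLW}.
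We prove everything that we use about paths and diagrams.

Section~\ref{sec-prelim} describes quickest paths and puts the diagram in general position on a sphere.
Section~\ref{sec-complexity} counts the Voronoi edges, then the switches, and derives the bound.
Section~\ref{sec-conclusion} concludes.

\section{Preliminaries}\label{sec-prelim}

The network is a plane straight-line graph $C=(V_C,E_C)$ with $c=|V_C|$.
Its edges, the \emph{roads}, are horizontal or vertical.
A path is a finite chain of axis-parallel segments.
It \emph{rides} along roads at speed $\nu>1$ and \emph{walks} elsewhere at speed~$1$.
The distance $d(x,y)$ is the time taken by a quickest path from $x$ to $y$.
(One exists, since the segments of any path can be shifted, at no extra cost, onto the finite grid spanned by $V_C\cup\{x,y\}$, as in~\cite{Hanan}.)

Fix $1\le k\le n-1$.
Let $H(x)$ be the set of the $k$ sites nearest to $x$, with ties broken by a fixed order of $S$.
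We show below that the functions $d(p,\cdot)$ are piecewise linear, so $H$ is constant on the cells of a finite polygonal subdivision.
The diagram $V_k(S)$ consists of the sides that separate two-dimensional cells with different values of $H$.
Its \emph{structural complexity} is its number of vertices (including bends), straight pieces, and faces.
The tie rule affects the diagram only if some bisector has interior points.
We make no general position assumption on the input.

\paragraph{\textbf{Quickest Paths.}}
Paths that avoid the network vertices are easy to describe.

\begin{Lemma}\label{lem-direct}
For every point $v$ there is a set $\Lambda_v$ of at most $28$ affine functions with the following property.
If no quickest path from $v$ to $x$ contains a network vertex other than $v$, then $d(v,x)=\lambda(x)$ for some $\lambda\in\Lambda_v$.
\end{Lemma}
\begin{proof}
Write $v=(v_1,v_2)$ and $x=(x_1,x_2)$, and take a quickest path.
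If it never rides, then $d(v,x)=|x_1-v_1|+|x_2-v_2|$.
Otherwise we may assume that its first ride is horizontal.
A walk that starts or ends in the interior of a horizontal road is vertical, since otherwise part of its horizontal displacement could be covered on that road.
A vertical walk can lead onto a vertical road only at a vertex.
Hence the path alternates between vertical walks and horizontal rides.

Let $e$ be the first horizontal road whose interior the path meets, and let $z$ be its height.
Either $z=v_2$, or $e$ is the first horizontal road whose interior is hit by the upward or the downward ray from $v$.
So $v$ leaves at most three choices for $z$.

Suppose that the path rides again after leaving $e$.
Slide the walk between $e$ and the next ride sideways, in the direction of that ride.
That ride shrinks.
The ride on $e$, which may have length zero at first, grows by the same amount; if it shrank, we would save time.
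So the path stays quickest and therefore meets no new vertex.
In particular it does not run off the end of $e$, and we can slide until the later ride has vanished.
Repeating this removes all rides after $e$, and so
\[
d(v,x)=|z-v_2|+|x_1-v_1|/\nu+|x_2-z|.
\]
Resolving the absolute values in all cases gives at most $4+2\cdot3\cdot4=28$ functions.
\qed
\end{proof}

For a site $p$, order $V_C\cup\{p\}$ by distance from $p$, breaking ties in a fixed way.
The \emph{predecessor} $\pi_p(x)$ of a point $x$ is the last element in this order that lies on \emph{some} quickest path from $p$ to $x$.

\begin{Lemma}\label{lem-pred}
Let $v=\pi_p(x)$.
Then $\pi_p(y)=v$ for every point $y$ on a quickest path from $v$ to $x$.
Moreover, $d(p,x)=d(p,v)+\lambda(x)$ for some $\lambda\in\Lambda_v$.
\end{Lemma}
\begin{proof}
The point $v$ lies on a quickest path from $p$ to $y$, and every quickest path from $p$ to $y$ extends to one from $p$ to $x$.
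This gives the first claim.
Every network vertex is its own predecessor, so no such $y$ is a network vertex other than $v$.
Now apply Lemma~\ref{lem-direct}.
\qed
\end{proof}

Thus the continuous function $d(p,\cdot)$ agrees at every point with one of finitely many affine functions, and so it is piecewise linear.

\paragraph{\textbf{Closing the Plane.}}
Take an axis-parallel square $Q$ whose interior contains $S$, $C$, and all vertices of $V_k(S)$, and meets every straight piece of $V_k(S)$.
Glue a second copy of $Q$, with no roads and no sites, to $Q$ along the boundary.
The result is a sphere $\Sigma$ with a \emph{front} $Q$ and a \emph{back}, and we measure travel time on $\Sigma$ as before.

Distances on the front do not change.
Indeed, a path in the plane can be projected into $Q$, and a path on $\Sigma$ can be folded onto $Q$, at no extra cost.
A point $x$ on the back is reached most quickly from a site through one of the four perpendicular feet of $x$ on $\partial Q$.
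So $d(p,\cdot)$ is piecewise linear on all of $\Sigma$.

\paragraph{\textbf{General Position.}}
Put $f_p=d(p,\cdot)+w_p$, with weights $w_p$ so small that $f_p(p)<f_q(p)$ for all $q\ne p$.
The weights will be removed in the proof of Theorem~\ref{thm-upper}.
Triangulate the front and the back so that all $f_p$ are affine on each triangle.
If the differences of $r+1$ of these functions have rank less than $r$ on a vertex, side, or triangle, then the functions can tie there only if $w$ lies in a certain hyperplane.
Choosing $w$ outside finitely many hyperplanes, we therefore obtain (a) and (b) below, and we can also ensure (c).
\begin{enumerate}
\item[(a)] Each bisector $\{f_p=f_q\}$ consists of disjoint simple closed polygons, transversal to $\partial Q$, across which $f_p-f_q$ changes sign.
\item[(b)] Four functions never tie. Three tie only at isolated points, where their bisectors cut a neighborhood into six sectors, one for each order of the three.
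\item[(c)] For $p\neq q$, $v\in V_C\cup\{p\}$, and $u\in V_C\cup\{q\}$, none of the equations
\begin{equation}\label{eq-lines}
f_p(v)+\lambda(x)=f_q(u)+\mu(x),\qquad \lambda\in\Lambda_v,\ \mu\in\Lambda_u,
\end{equation}
holds identically. So each of them defines a line or the empty set.
\end{enumerate}

For $1\le j\le n-1$, let $G_j\subset\Sigma$ be the set where the values of rank $j$ and $j+1$ among the $f_p$ agree, counting from the smallest.
This is the perturbed diagram of order $j$.
Let $T_j$ be the set where the values of rank $j$, $j+1$, and $j+2$ agree, with $T_0=T_{n-1}=\emptyset$, and put $t_j=|T_j|$.
By (a) and (b), $G_j$ is a graph whose $t_j+t_{j-1}$ \emph{Voronoi vertices} are the points of $T_j\cup T_{j-1}$, all of degree three.
Each \emph{Voronoi edge} lies on the bisector of its two tied sites, and it may be a closed curve with no Voronoi vertex.

\section{Complexity}\label{sec-complexity}

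Section~\ref{sub-holes} shows that $G_k$ has $O(k(n-k))$ Voronoi edges.
Section~\ref{sub-switch} bounds how often the predecessors change along them, and Section~\ref{sub-upper} combines the two counts.
Both counts use the following sets.

\begin{Definition}[Range]
The \emph{range} $R_j(p)$ is the closed set of points $x\in\Sigma$ at which fewer than $j$ sites $q$ satisfy $f_q(x)<f_p(x)$.
Its \emph{holes} are the components of $\Sigma\setminus R_j(p)$.
We write $h_j(p)$ for their number, and $h_j=\sum_{p\in S}h_j(p)$.
\end{Definition}

\begin{Lemma}\label{lem-star}
Each of the sets $R_j(p)$, $\{f_p\le f_q\}$, and $\{f_p<f_q\}$, for $q\ne p$, contains $p$ and every quickest path from $p$ to one of its points.
In particular, these sets are connected.
\end{Lemma}
\begin{proof}
If $y$ lies on a quickest path from $p$ to $x$, then $f_p(x)-f_p(y)=d(y,x)\ge f_q(x)-f_q(y)$.
So $f_p-f_q$ does not decrease along the path, for any $q$.
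\qed
\end{proof}

The boundary of $R_j(p)$ consists of the edges of $G_j$ on which $p$ is one of the two tied sites.
At a Voronoi vertex on this boundary, $R_j(p)$ occupies two or four consecutive sectors of the six.
So $R_j(p)$ is a connected surface in the sphere, and each hole is an open disk bounded by one simple cycle of $G_j$.
Likewise $\{f_q<f_p\}$ is an open disk, because both it and its complement are connected.

\subsection{Holes and Voronoi Edges}\label{sub-holes}

Take a triangulation of $\Sigma$ in which all the sets above are unions of relatively open cells.
For such a set $X$, let $\chi(X)=\sum_{\sigma\subseteq X}(-1)^{\dim\sigma}$, summed over its cells.
Then $\chi(X)$ is linear in the indicator function $\one_X$.
By Euler's formula, $\chi(\Sigma)=2$ and $\chi=1$ for an open disk.
Hence $\chi(\Sigma\setminus R_j(p))=h_j(p)$.
We count the holes in two ways: for a fixed order, and for a fixed site.

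\begin{Lemma}\label{lem-order}
For $1\le j\le n-1$ we have $t_j-t_{j-1}=4(n-j)-2h_j$.
\end{Lemma}
\begin{proof}
A point lies in $j$ ranges of order $j$ if it is not on $G_j$, in $j+1$ if it is on $G_j\setminus T_j$, and in $j+2$ if it is in $T_j$.
Thus
\[
\sum_{p\in S}\one_{\Sigma\setminus R_j(p)}=(n-j)\one_\Sigma-\one_{G_j}-\one_{T_j}.
\]
All Voronoi vertices have degree three and closed edges contribute zero, so $\chi(G_j)=-(t_j+t_{j-1})/2$.
Applying $\chi$ gives $h_j=2(n-j)+(t_j+t_{j-1})/2-t_j$.
\qed
\end{proof}

\begin{Lemma}\label{lem-site}
For every site $p$ and $1\le k\le n-1$ we have $h_1(p)+\dots+h_k(p)\ge k$.
\end{Lemma}
\begin{proof}
Both sides of
\[
\sum_{j=1}^{n-1}\one_{\Sigma\setminus R_j(p)}=\sum_{q\ne p}\one_{\{f_q<f_p\}}
\]
count the sites $q$ with $f_q<f_p$ at a given point.
Applying $\chi$ gives $h_1(p)+\dots+h_{n-1}(p)=n-1$.
The ranges grow with $j$.
If $R_k(p)\ne\Sigma$, each of the first $k$ terms is therefore at least $1$.
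If $R_k(p)=\Sigma$, all later terms vanish, and the first $k$ terms sum to $n-1\ge k$.
\qed
\end{proof}

\begin{Lemma}\label{lem-edges}
We have $h_k\le(k+1)(n-k)$, and $G_k$ has at most $4k(n-k)-2n$ Voronoi vertices and $O(k(n-k))$ Voronoi edges.
\end{Lemma}
\begin{proof}
Summing Lemma~\ref{lem-order} over $j\le k$ and using Lemma~\ref{lem-site}, we get
\[
t_k\le\sum_{j=1}^k4(n-j)-2kn=2k(n-k-1).
\]
In the same way $t_{k-1}\le2(k-1)(n-k)$, and the two bounds add up to $4k(n-k)-2n$.
Lemma~\ref{lem-order} also gives $h_k\le2(n-k)+t_{k-1}/2\le(k+1)(n-k)$.
There are $\frac32(t_k+t_{k-1})$ edges with endpoints.
Every other edge is the entire boundary of a hole, so there are at most $h_k$ of those.
\qed
\end{proof}

\subsection{Switches}\label{sub-switch}

A \emph{segment} is a maximal straight piece of a Voronoi edge of $G_k$ on the front.
In the interior of each segment choose a \emph{sample point} that lies on none of the finitely many lines~\eqref{eq-lines}, except those that contain the whole segment.
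List the segments of each Voronoi edge in their order along the edge, starting anywhere if the edge is closed.

\begin{Definition}[Switch]
Let $p$ be one of the two sites of a Voronoi edge.
Two consecutive segments in the list of this edge form a \emph{$p$-switch} if $\pi_p$ takes different values at their sample points.
\end{Definition}

\begin{Lemma}\label{lem-switch}
The number of switches, summed over all sites, is at most $2(n+(k+2)c+h_k)$.
\end{Lemma}
\begin{proof}
Fix $p$, and let $m$ be the number of $p$-switches.
Join each sample point $x$ on $\partial R_k(p)$ to $\pi_p(x)$ by a quickest path on the front.
Let $\Gamma_v$ be the union of the paths that end at $v$.
The connected sets $\Gamma_v$ are pairwise disjoint by Lemma~\ref{lem-pred}, and they lie in $R_k(p)$ by Lemma~\ref{lem-star}.
In particular, their number is at most $N=1+|V_C\cap R_k(p)|$.

The two sample points of a $p$-switch delimit an arc on the boundary of a hole of $R_k(p)$, and these arcs have disjoint interiors.
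Think of each hole as a round disk, and put a node at its center.
For each $p$-switch, put a node in the sector spanned by its arc, and join it within that sector to the center and to the two sample points.
Finally, contract each $\Gamma_v$ to a node.

The result is a simple bipartite planar graph with $3m$ edges and at most $m+N+h_k(p)$ nodes.
Such a graph has at most twice as many edges as nodes, so $m\le2(N+h_k(p))$.
Now sum over $p$, and recall that a network vertex, like any point, lies in at most $k+2$ ranges of order $k$.
\qed
\end{proof}

\subsection{Upper Bound}\label{sub-upper}

\begin{Lemma}\label{lem-segments}
The graph $G_k$ has $O(k(n-k)+kc)$ segments.
\end{Lemma}
\begin{proof}
Cut the list of each Voronoi edge at all switches.
By Lemmas~\ref{lem-edges} and~\ref{lem-switch}, and since $n\le2k(n-k)$, this leaves $O(k(n-k)+kc)$ sublists.
Consider one of them, on the bisector of $p$ and $q$.
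All its sample points have the same predecessors $v$ for $p$ and $u$ for $q$.
By Lemma~\ref{lem-pred}, each of these sample points lies on one of the at most $28^2$ lines~\eqref{eq-lines} given by $p,q,v,u$, and hence so does its segment.

Every segment of the sublist but the last ends where the edge turns onto another of these lines or leaves the front.
These endpoints are distinct vertices of the arrangement formed by the lines and the four sides of $Q$.
So the sublist has $O(1)$ segments.
\qed
\end{proof}

\begin{Theorem}\label{thm-upper}
For $1\le k\le n-1$, the \kthorder{} city Voronoi diagram $V_k(S)$ has structural complexity $O(k(n-k)+kc)$.
The implied constant is absolute.
\end{Theorem}
\begin{proof}
It remains to remove the weights.
Take a sequence of weight vectors in general position that tends to $0$, each increasing along the order used to break ties.
For every fixed $x\in Q$, the $k$ smallest values $f_p(x)$ eventually belong to $H(x)$.
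By Lemma~\ref{lem-segments} we can pass to a subsequence in which $G_k$ has a fixed number $M=O(k(n-k)+kc)$ of segments and their endpoints converge.
No two limit segments cross transversally in their interiors, since such a crossing would already occur before the limit.

A path in $Q$ that avoids the limit segments eventually avoids $G_k$, so $H$ takes the same value at both of its ends.
Hence the limit segments cover $V_k(S)\cap Q$.
As they do not cross, every vertex or bend of $V_k(S)$ is one of their $2M$ endpoints, and so is every point where $V_k(S)$ leaves $Q$.
Thus $V_k(S)\cap Q$ together with $\partial Q$ is a plane straight-line graph on at most $2M+4$ vertices, and it has $O(M+1)$ edges and faces.
By the choice of $Q$, every vertex, straight piece, and face of $V_k(S)$ is represented in this graph.
\qed
\end{proof}

\section{Conclusion}\label{sec-conclusion}

The bound $O(k(n-k)+kc)$ follows from the connectivity of the ranges $R_k(p)$, Euler's formula, and one sliding argument for quickest paths.
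The count of Voronoi edges in Section~\ref{sub-holes} does not mention the roads.
It needs only the triangle inequality and general position on a sphere, and it allows closed bisectors.
The network enters the count only through the bends, where each of its vertices is charged by at most $k+2$ sites.

\end{document}
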